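\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\RS}{\mathsf{RS}}
\newcommand{\DS}{\mathsf{DS}}

\title{Iterative Forward Pricing for Ridesharing Platforms\\ with Uncertain Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An efficient ridesharing price depends on what the driver will be worth at the end of the trip.
Yu and Ma showed how to find this value without a demand model when demand is constant within a
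time window and repeats exactly every week. We consider markets where demand changes during the
day and is subject to large shocks with arbitrary correlation across locations, so that the
optimal policy must react to the positions of the whole fleet. We introduce \emph{Iterative
Forward Pricing}, which learns from surge prices and dispatch counts alone. Provided that a
public signal captures the dependence of demand over time, it comes within $\varepsilon$ of a
planner who knows the demand distribution and sees every demand curve. The number of weeks it
needs is polynomial in the number of locations, periods and signals and in $1/\varepsilon$. It
serves every rider willing to pay, balances its budget, and recovers after changes in the
distribution. When rider values have densities bounded below, drivers gain little on average by
deviating. The general guarantee allows unlimited computation. A computationally simple version
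competes with the best fixed positioning plan on every sequence of weeks.
\end{abstract}

\section{Introduction}

Every trip takes a driver out of one local market and delivers her to another. Efficient prices
account for both effects \citep{mfp}:
\[
\begin{split}
(\text{trip price})=(\text{trip cost})&+(\text{value of a driver at the origin, now})\\
&-(\text{value of a driver at the destination, on arrival}).
\end{split}
\]
Surge pricing can discover the first value on the spot. The second concerns riders who have not
yet appeared, and so it has to be forecast.

\citet{mfp} and \citet{cft} compute this forecast from a model of demand. \citet{ym} explain why
platforms do not have such a model, and ask whether optimal origin-destination (OD) prices can be
reached without one. Their Iterative Network Pricing (INP) mechanism converges to approximately
optimal prices in a market where nothing is uncertain. Demand is constant during the time window
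and identical in every week, its local slopes are observed, and drivers obey the platform. Their
evidence for fluctuating markets comes from simulations.

Once demand is uncertain, three new difficulties arise.
\begin{itemize}
\item \emph{The right price depends on the whole fleet.} An unexpected wave of trips to one
neighborhood changes the value of a driver everywhere. A table of adjustments indexed by place and
time cannot describe the optimum.
\item \emph{Most of the demand is never seen.} Each week brings new demand curves, and the
platform sees them only at prices its current supply can support.
\item \emph{Forecasts affect what they predict.} The realized value of a driver at 8:00 depends
on the platform's forecasts for 8:15. Errors may reinforce each other, or steer the fleet away
from the places where they would be exposed.
\end{itemize}

\subsection{Our Results}

We show that a platform can nevertheless learn the optimal dynamic policy, and that polynomially
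many weeks suffice.

\paragraph{Model}
A non-atomic fleet serves $n$ locations over $H$ periods each week, and trips last at most $D$
periods. In each period a profile of demand curves is drawn from an unknown distribution, with no
parametric form and no independence across trips. Dependence over time runs through a public
signal with $S$ values, such as the weather. As in \citet{ym}, the platform posts OD adjustments
and a surge algorithm clears each origin. Unlike there, the platform may revise the adjustments
as drivers are dispatched. Proposition~\ref{prop:fixed} shows that this is necessary.

\paragraph{Main Results}
The starting point is a welfare theorem for forecasts (Lemma~\ref{lem:welfare}). Imagine a
speculator who knows the optimal value function. She buys drivers in advance at the posted
adjustments and sells them at the next period's surge prices. The welfare lost by any pricing rule
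is at most the amount by which she outperforms the actual fleet. The bound involves only prices
that the platform has posted or observed, and it adds over periods without compounding.

The \emph{Iterative Forward Pricing} (IFP) mechanism keeps a weighted population of imaginary
speculators. It moves the adjustments to match their demand for drivers, and reweights them by
their profits. No member of the population can then outperform the fleet by much. We construct
one population that is adequate for all demand distributions, and obtain the following.
\begin{itemize}
\item \emph{Optimality} (Theorem~\ref{thm:main}). Over any
$\widetilde O(Sn^3DH^5/\varepsilon^5)$ consecutive weeks with a common distribution, IFP loses at
most $\varepsilon$ per driver per period against the fully informed optimal policy. What happened
in earlier weeks does not matter, and the bound degrades linearly if the distribution drifts.
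\item \emph{Incentives} (Theorem~\ref{thm:ic}). If rider values have densities bounded below,
following dispatches is an approximate equilibrium on average, even for drivers who know the
distribution and see the demand curves.
\item \emph{Arbitrary weeks} (Theorem~\ref{thm:plans}). With no distributional assumption, a
population of only $nD$ speculators competes with the best fixed positioning plan. The number of
weeks needed is logarithmic in $n$.
\end{itemize}
The population behind Theorem~\ref{thm:main} is exponentially large. That theorem bounds the
number of weeks, and not the running time. Section~\ref{sec:discussion} discusses computation.

We also answer a question left open by \citet{ym}. The simple rule that raises each adjustment in
proportion to last week's surge need not converge, even in their stationary model with four
locations (Proposition~\ref{prop:simple}).

\subsection{Related Work}

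One line of work treats ridesharing as a queueing network and bounds the loss caused by
independent fluctuations in arrivals \citep{bfl,clj,es}. These papers take demand rates as known.
\citet{kq} dispense with this knowledge when rates are constant or vary slowly. Our shocks are
aggregate, so they do not average out in a large market.

Learning the value of a vehicle from realized outcomes is common in fleet management
\citep{gp,xu}. Those methods use values that are separable across locations, which the optimal
value function generally is not. In reinforcement learning with exogenous inputs,
\citet{sinclair} assume that past inputs are observed in full. The guarantees of \citet{wan} for
hidden inputs grow with the number of possible inputs, or with a related linear dimension. Our
inputs are hidden profiles of curves, and even their discretizations are exponentially many.

Our tools come from several sources. Forecasting so that no gambler profits is the idea of
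defensive forecasting \citep{vts}, and a market of weighted traders appears in \citet{garrabrant}.
That calibrated forecasts support good decisions goes back to \citet{fv}; see also
\citet{noarov}. Replacing a fixed point by an inner no-regret loop follows \citet{zhang}. The
updates are those of \citet{hw} and \citet{zinkevich}. Conjugates of Bellman operators are used
for planning with a known model by \citet{leclere}, and our covering argument uses sample average
approximation \citep{sn}. The contribution here is the reduction from optimal control under hidden
demand to defeating one speculator, together with the finite population that makes the reduction
quantitative.

The closest works are \citet{ym}, which needs no demand model but has no uncertainty, and
\citet{cft}, which allows aggregate uncertainty and strategic drivers but assumes a known model.
To our knowledge, no earlier mechanism learns the optimal policy of such a market in polynomially
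many weeks.

\section{Preliminaries}

Each week has periods $h=1,\dots,H$. A trip from location $i$ to location $j$ takes
$d_{i,j}\in\{1,\dots,D\}$ periods and costs $c_{i,j}\in[0,1]$. A driver's \emph{position} is a
pair $v=(i,r)$, meaning that she becomes available at $i$ in $r\in\{0,\dots,D-1\}$ periods. There
are $N=nD$ positions. The fleet has mass one, so its \emph{state} $z$ lies in the probability
simplex $\Delta\subset\R^N$.

In each period every driver makes one \emph{move} $e$, from a position $e^-$ to a position $e^+$.
From $(i,0)$ she takes a trip $(i,j)$, with or without a rider, which leads to
$(j,d_{i,j}-1)$. From $(i,r)$ with $r\ge1$ she moves to $(i,r-1)$ at no cost. The feasible driver
flows in state $z$ are
\[
Y(z)=\Bigl\{y\ge0:\ \sum_{e:\,e^-=v}y_e=z_v\ \text{ for all }v\Bigr\}.
\]
The next state is $y^+$, where $y^+_v=\sum_{e:\,e^+=v}y_e$.

\paragraph{Demand}
A \emph{demand profile} $q$ gives, for each trip $e$, the mass $q_e(r)$ of riders willing to pay
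$r\ge0$. Each $q_e$ is continuous, nonincreasing, and zero for $r\ge1$. Moves other than trips
have $q_e=0$. A mass $y_e$ of drivers can deliver rider value
$U_e(y_e)=\int_0^1\min\{y_e,q_e(r)\}\,dr$, so the welfare of a flow is
\[
W_q(y)=\sum_e\bigl(U_e(y_e)-c_ey_e\bigr).
\]
This function is concave and $1$-Lipschitz in the $\ell_1$ norm, and $|W_q|\le1$ on feasible
flows.

\paragraph{Uncertainty}
Let $\cS$ be a set of $S$ signals. A week starts from an arbitrary state $z_1$ and signal $s_0$.
At the start of period $h$, a pair $(q_h,s_h)$ is drawn from a distribution
$P_h(\cdot\mid s_{h-1})$, independently of everything else in the past. The platform sees $s_h$
but not $q_h$. We call $P=(P_1,\dots,P_H)$ a \emph{law}. Week $t$ has its own law $P_t$, which may
depend on earlier weeks, and the platform is told nothing about it.

A law $P'$ is \emph{within $\delta$} of $P$ if, for every period and previous signal, the two
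draws $(q,s)$ and $(q',s')$ can be coupled so that
\[
\E\Bigl[\sum_e\int_0^1|q_e(r)-q'_e(r)|\,dr+2H\cdot\mathbf 1\{s\ne s'\}\Bigr]\le\delta .
\]
For $\kappa\in(0,1]$, we write $P^\kappa$ for the law obtained by multiplying all demand by
$\kappa$.

\subsection{The Optimal Policy}

Our benchmark is a planner who knows the law, sees each $q_h$ in full when it is drawn, and
controls all drivers. For a continuous function $V$ on $\Delta\times\cS$, define
\[
(\cT_h^PV)(z,s)=\E_{(q,s')\sim P_h(\cdot\mid s)}
\Bigl[\max_{y\in Y(z)}\bigl\{W_q(y)+V(y^+,s')\bigr\}\Bigr].
\]
The \emph{value functions} of $P$ are $V_{H+1}=0$ and $V_h=\cT^P_hV_{h+1}$. They are concave in
$z$. The planner's expected welfare is $\OPT(P)=V_1(z_1,s_0)$.

Continuous functions $\hat V_1,\dots,\hat V_H$, with $\hat V_{H+1}=0$, are
\emph{$\eta$-consistent} with $P$ if
\[
\|\hat V_h-\cT_h^P\hat V_{h+1}\|_\infty\le\eta\qquad\text{for all }h.
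\]
If also $|\hat V_h|\le H$ for all $h$, then they are $(\eta+\delta)$-consistent with every law
within $\delta$ of $P$. This follows from
$|W_q-W_{q'}|\le\sum_e\int_0^1|q_e-q'_e|$.

\begin{example}[The Train Station]\label{ex:station}
There are two periods and three locations $0,A,B$. All trips take one period and cost nothing,
and all drivers start at the station $0$. In period 1, each of the trips $(0,A)$ and $(0,B)$ has
a unit mass of riders. A hidden fair coin decides which of the two groups has values uniform on
$[0.975,1]$. The other group has values uniform on $[0.475,0.5]$. In period 2, a mass $1/2$ of
riders travels within each of $A$ and $B$, with values uniform on $[0.975,1]$. There is no other
demand. Sending half of the fleet each way yields welfare at least
$0.4875+0.2375+0.975=1.7$, however the coin falls.
\end{example}

\section{Origin-Based Market Clearing}

In this section we describe the market's response to posted adjustments, and bound the welfare
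lost when the adjustments are wrong.

\begin{definition}[Market clearing]\label{def:clear}
Fix a state $z$, a demand profile $q$, and adjustments $\phi\in\R^N$. Given \emph{surge levels}
$u\in\R^N$, prices are
\[
p_e=c_e+u_{e^-}-\phi_{e^+}.
\]
The surge algorithm sets each $u_v$ to the smallest number for which all prices out of $v$ are
nonnegative and $\sum_{e:\,e^-=v}q_e(p_e)\le z_v$. All riders willing to pay are served, and their
fares go to their drivers. Any remaining drivers at $v$ take a move with price zero.
\end{definition}

This is well defined. Let $b_v=\max_{e:\,e^-=v}(\phi_{e^+}-c_e)$. At $u_v=b_v+1$ all demand
vanishes, so $u_v\in[b_v,b_v+1]$. If $u_v>b_v$, demand equals supply by continuity. If $u_v=b_v$,
some move has price zero. In particular,
\begin{equation}\label{eq:range}
\|u\|_\infty\le\|\phi\|_\infty+1 .
\end{equation}
Let $y\in Y(z)$ be the resulting flow, and let $R=\sum_e\int_{p_e}^\infty q_e(r)\,dr$ be the
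riders' surplus.

\begin{lemma}\label{lem:dual}
We have $W_q(y)=R+u\cdot z-\phi\cdot y^+$. Moreover, for all $\kappa\in(0,1]$, $z'\in\Delta$ and
$y'\in Y(z')$,
\[
W_{\kappa q}(y')\le\kappa R+u\cdot z'-\phi\cdot (y')^+ .
\]
\end{lemma}

\begin{proof}
Splitting the integral at $p_e$ gives
$\int_0^1\min\{y'_e,\kappa q_e(r)\}\,dr\le p_ey'_e+\kappa\int_{p_e}^\infty q_e$. When $\kappa=1$
and $y'=y$ this is an equality, since either $y_e=q_e(p_e)$, or $p_e=0$ and $y_e\ge q_e(0)$. Now
sum over $e$ and use $\sum_e(p_e-c_e)y'_e=u\cdot z'-\phi\cdot(y')^+$.
\end{proof}

Under INP, the adjustments are fixed before the week begins. With uncertain demand, this has a
cost that no amount of learning removes.

\begin{proposition}\label{prop:fixed}
In Example~\ref{ex:station}, consider a mechanism that serves all riders willing to pay and fixes
$p_{0,A}-p_{0,B}$ before demand is realized. Whatever it knows about the law, and however it
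relocates drivers, its expected welfare is at least $0.1$ below the optimum.
\end{proposition}

\begin{proof}
If both trips carry riders, then both groups are only partly served, so each price lies in its
group's range of values. This requires a positive price difference for one outcome of the coin
and a negative difference for the other. So for at least one outcome, at most one trip carries
riders. If that trip has $x$ drivers, welfare is at most $x+\frac12+(1-x)=1.5$, against an optimum
of at least $1.7$.
\end{proof}

\paragraph{Rounds}
We therefore let the platform revise $\phi$ during a period. Riders arrive evenly over the
period, which the platform divides into $K$ equal \emph{rounds}. It releases the available
drivers evenly over the rounds, in random order. Each round is thus a copy of the period's market
at scale $1/K$, and we multiply its flows by $K$.

In round $k$ of period $h$ the platform posts $\phi_h^k$. The market clears as in
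Definition~\ref{def:clear}, giving $u_h^k$, $y_h^k$ and $R_h^k$. The platform observes $u_h^k$ and
the \emph{arrival vector} $a_h^k=(y_h^k)^+\in\Delta$. A bar denotes an average over rounds, so
$z_{h+1}=\bar a_h$. The planner gains nothing from rounds, because $W_q$ is concave.

We require $\phi_h^k\in B_h=[-(H-h),H-h]^N$. In particular $\phi_H^k=0$. By \eqref{eq:range},
$\bar u_{h+1}\in B_h$. By Lemma~\ref{lem:dual}, the week's welfare is $\RS+\DS$, where the rider
and driver surpluses are
\begin{equation}\label{eq:surplus}
\RS=\sum_{h=1}^H\bar R_h,\qquad
\DS=\bar u_1\cdot z_1+\sum_{h<H}\frac1K\sum_{k}(\bar u_{h+1}-\phi_h^k)\cdot a_h^k .
\end{equation}

\subsection{A Welfare Theorem for Forecasts}

The adjustment $\phi_h^k$ is a forward price for drivers, and $\bar u_{h+1}$ is the spot price
that follows. Equation~\eqref{eq:surplus} says that the fleet collects the difference. We compare
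this with what someone else could have collected.

\begin{definition}[Speculators]
A \emph{speculator} for period $h<H$ is a map $f:B_h\times\cS\to\Delta$. Her \emph{profit} and
\emph{excess profit} in a given week are
\[
g_h(f)=\frac1K\sum_k(\bar u_{h+1}-\phi_h^k)\cdot f(\phi_h^k,s_h),\qquad
X_h(f)=g_h(f)-\frac1K\sum_k(\bar u_{h+1}-\phi_h^k)\cdot a_h^k .
\]
The speculators \emph{induced} by $\hat V_1,\dots,\hat V_H$ are
\[
f_h(\phi,s)\in\arg\max_{z\in\Delta}\bigl\{\hat V_{h+1}(z,s)-\phi\cdot z\bigr\},
\]
with ties broken lexicographically.
\end{definition}

\begin{lemma}[Welfare Theorem]\label{lem:welfare}
Consider a week with law $P$ and any non-anticipating rule for posting adjustments. Let
$\kappa\in(0,1]$, let $(\hat V_h)$ be $\eta$-consistent with $P^\kappa$, and let $(f_h)$ be the
induced speculators. Then
\[
\OPT(P^\kappa)\le\E\Bigl[\kappa\,\RS+\DS+\sum_{h<H}X_h(f_h)\Bigr]+2H\eta .
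\]
\end{lemma}

The case $\kappa=1$ bounds the welfare loss. The case $\kappa<1$ will give the incentive
guarantee.

\begin{proof}
Let $\E_h$ denote expectation given everything before period $h$. Define
\[
\Psi_h=\frac1K\sum_k\max_{z\in\Delta}\bigl\{\hat V_{h+1}(z,s_h)-\phi_h^k\cdot z\bigr\},
\]
and note that $\Psi_H=0$. Take any $z'\in\Delta$ and $y'\in Y(z')$. Apply Lemma~\ref{lem:dual} in
each round of period $h$, add $\hat V_{h+1}((y')^+,s_h)$ to both sides, and average. This gives
\[
W_{\kappa q_h}(y')+\hat V_{h+1}((y')^+,s_h)\le\kappa\bar R_h+\bar u_h\cdot z'+\Psi_h .
\]
If $z'$ is determined before period $h$, we can maximize over $y'$ and apply $\E_h$. By
consistency,
\begin{equation}\label{eq:step}
\hat V_h(z',s_{h-1})\le\eta+\E_h\bigl[\kappa\bar R_h+\bar u_h\cdot z'+\Psi_h\bigr].
\end{equation}

For $h\ge2$, use \eqref{eq:step} with $z'=f_{h-1}(\phi_{h-1}^k,s_{h-1})$. Subtract
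$\phi_{h-1}^k\cdot z'$ and average over $k$. Since $z'$ attains the $k$th maximum in
$\Psi_{h-1}$, we obtain
\[
\Psi_{h-1}\le\eta+\E_h\bigl[\kappa\bar R_h+g_{h-1}(f_{h-1})+\Psi_h\bigr].
\]
For $h=1$, use \eqref{eq:step} with $z'=z_1$. Adding the expectations of these $H$ inequalities
cancels the $\Psi$ terms and leaves
\[
\hat V_1(z_1,s_0)\le H\eta+\E\Bigl[\kappa\,\RS+\bar u_1\cdot z_1+\sum_{h<H}g_h(f_h)\Bigr].
\]
By \eqref{eq:surplus}, the last two terms in the brackets sum to $\DS+\sum_{h<H}X_h(f_h)$.
Finally, Bellman operators are nonexpansive in the supremum norm, so
$\OPT(P^\kappa)\le\hat V_1(z_1,s_0)+H\eta$.
\end{proof}

The speculator does not follow the optimal policy's trajectory, which depends on demand that the
platform never sees. She starts afresh in every period from the posted prices. The platform can
therefore compute her profit exactly, without any experiment.

\section{Iterative Forward Pricing}

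In this section we define the mechanism and prove the main result. The platform does not know
which speculator Lemma~\ref{lem:welfare} calls for, so it guards against many at once.

\subsection{The Iterative Forward Pricing Mechanism}

\begin{definition}[Iterative Forward Pricing]\label{def:ifp}
The parameters are integers $K\ge1$ and $T\ge2$, and a finite set $\cF_h$ of speculators for each
$h<H$. Let
\[
\Lambda=1+\log\bigl(T\max_h|\cF_h|\bigr),\qquad
\beta=H\sqrt{2N/K},\qquad \gamma=\tfrac1H\sqrt{\Lambda/(2T)} .
\]
Each $\cF_h$ carries weights $w_h$, initially uniform. In every week and every period $h<H$:
\begin{itemize}
\item Let $F_h=\sum_{f\in\cF_h}w_h(f)f$. Post $\phi_h^1=0$. After round $k$, post the Euclidean
projection onto $B_h$ of
\[
\phi_h^k+\beta\bigl(F_h(\phi_h^k,s_h)-a_h^k\bigr).
\]
\item Once $\bar u_{h+1}$ is observed, set the next week's weights to
\[
w_h(f)\leftarrow\Bigl(1-\frac1T\Bigr)
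\frac{w_h(f)e^{\gamma g_h(f)}}{\sum_{f'}w_h(f')e^{\gamma g_h(f')}}+\frac1{T|\cF_h|}.
\]
\end{itemize}
\end{definition}

The first rule lowers the price of trips toward positions where the speculators want more drivers
than are being sent. The second gives more influence to profitable speculators. Every round is a
market-clearing outcome, so reliability and budget balance always hold.

A \emph{window} is any fixed set of $T$ consecutive weeks. We write $\langle\cdot\rangle$ for the
average over the weeks in a window.

\begin{lemma}\label{lem:noprofit}
For every sequence of demands and signals, every window, every $h<H$, and every $f$ in the convex
hull of $\cF_h$,
\[
\langle X_h(f)\rangle\le\rho:=3H\Bigl(\sqrt{\Lambda/T}+\sqrt{N/K}\Bigr).
\]
\end{lemma}

The proof, in Appendix~\ref{app:noprofit}, combines the standard analyses of the two updates. It
remains to choose the speculators. There are infinitely many laws, and their value functions live
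on a simplex of dimension $N-1$. The next lemma shows that polynomially many bits describe any of
them well enough.

\begin{lemma}\label{lem:cover}
For $\eta\in(0,1)$, there is a finite set $\cM$ of sequences $(\hat V_h)$ with $|\hat V_h|\le H$
such that every law is $\eta$-consistent with some member of $\cM$, and
\[
\log|\cM|=\widetilde O\bigl(Sn^2NH^3/\eta^3\bigr).
\]
\end{lemma}

Here $\widetilde O$ hides logarithmic factors in all parameters. The proof is in
Appendix~\ref{app:cover}. Each member of $\cM$ is the sequence of value functions of a small
synthetic market. We can now state the main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ there is an IFP mechanism, depending only on $\varepsilon$, $H$,
$S$ and the network, with
\[
T=\widetilde O\bigl(Sn^3DH^5/\varepsilon^5\bigr)\qquad\text{and}\qquad
K=O\bigl(nDH^2/\varepsilon^2\bigr),
\]
that has the following property. Let $P$ be any law, and consider any window in which every $P_t$
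is within $\delta$ of $P$. Then
\[
\E\bigl\langle\OPT(P_t)-\RS_t-\DS_t\bigr\rangle\le(\varepsilon+2\delta)H .
\]
\end{theorem}

\begin{proof}
Take $\cM$ from Lemma~\ref{lem:cover} with $\eta=\varepsilon/4$. Let $\cF_h$ consist of the
period-$h$ speculators induced by its members. Take $K=\lceil144H^2N/\varepsilon^2\rceil$, and the
least $T$ with $T\ge144H^2\Lambda/\varepsilon^2$. These have the stated orders, and
$\rho\le\varepsilon/2$.

Fix $\kappa\in(0,1]$ and choose $(\hat V_h)\in\cM$ that is $\eta$-consistent with $P^\kappa$. Each
$P_t^\kappa$ is within $\delta$ of $P^\kappa$, so this one sequence is $(\eta+\delta)$-consistent
with all of them. Apply Lemma~\ref{lem:welfare} to each week, conditionally on the past, and then
Lemma~\ref{lem:noprofit} to each induced speculator. We get
\begin{equation}\label{eq:scaled}
\E\bigl\langle\OPT(P_t^\kappa)-\kappa\,\RS_t-\DS_t\bigr\rangle
\le H\rho+2H(\eta+\delta)\le(\varepsilon+2\delta)H .
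\end{equation}
The theorem is the case $\kappa=1$.
\end{proof}

The proof never shows that the weights identify the true law, and they need not. Prior knowledge
helps only by shrinking the population. Suppose the platform has $m$ candidate sequences of value
functions, one of which is $\varepsilon/4$-consistent with the true law. The same proof then gives
$T=O(H^2\varepsilon^{-2}\log(mH/\varepsilon))$. Nothing is required of the other candidates beyond
continuity.

\subsection{Driver Incentives}

Consider a single driver who ignores her dispatches. She knows the laws and the mechanism, and
sees every demand profile when it is drawn. In each period she is released in a uniformly random
round, like everyone else, and may then choose any move out of her position. We let her collect
$\min\{p_e,1\}$ on any trip $e$ she chooses, whether or not a rider is left for her. Since she is
non-atomic, she does not affect prices.

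Let $\DS'_t$ be her surplus in week $t$ when her starting position is drawn from that week's
$z_1$. A compliant driver drawn in the same way earns $\DS_t$ on average.

\begin{theorem}\label{thm:ic}
In the setting of Theorem~\ref{thm:main}, let $\varepsilon'=\varepsilon+2\delta$. Suppose that for
some $\mu>0$, the realized demand curve of every trip satisfies
$q_e(r)-q_e(r')\ge\mu(r'-r)$ for $0\le r\le r'\le1$. Then every deviating strategy has
\[
\E\langle\DS'_t-\DS_t\rangle\le\Bigl(\varepsilon'+\sqrt{2\varepsilon'/\mu}\Bigr)H .
\]
\end{theorem}

\begin{proof}
Fix $\lambda>0$ and imagine a fleet of mass $1+\lambda$ that starts at $(1+\lambda)z_1$. By
scaling, its optimal welfare is $O_t=(1+\lambda)\OPT(P_t^\kappa)$ with $\kappa=1/(1+\lambda)$. So
\eqref{eq:scaled} gives
\begin{equation}\label{eq:upper}
\E\langle O_t\rangle\le\E\langle\RS_t+(1+\lambda)\DS_t\rangle+(1+\lambda)\varepsilon'H .
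\end{equation}

One policy for the larger fleet is the following. The planner simulates IFP with a unit mass of
drivers, and lets the extra mass $\lambda$ follow the deviating strategy at the simulated prices.
In a given round, let $y$ be the flow under IFP and let $b$ be the extra flow, so that
$\sum_eb_e=\lambda$. For every trip,
\[
U_e(y_e+b_e)\ge U_e(y_e)+b_e\min\{p_e,1\}-\frac{b_e^2}{2\mu}.
\]
This is clear if $p_e=0$. Otherwise $y_e=q_e(p_e)$, and the slope condition makes the right
derivative of $U_e$ at $y_e+x$ at least $\min\{p_e,1\}-x/\mu$. Now sum over moves, using
$\sum_eb_e^2\le\lambda^2$. Then average over rounds, using the concavity of $W_q$, and sum over
periods. This shows
\[
\E\langle O_t\rangle\ge\E\langle\RS_t+\DS_t+\lambda\,\DS'_t\rangle-\frac{H\lambda^2}{2\mu}.
\]
Comparing with \eqref{eq:upper}, we find
$\E\langle\DS'_t-\DS_t\rangle\le H(\varepsilon'+\varepsilon'/\lambda+\lambda/(2\mu))$. Take
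$\lambda=\sqrt{2\mu\varepsilon'}$.
\end{proof}

The guarantee is an average over weeks and starting positions. It does not rule out a profitable
deviation after a particular history.

\subsection{Discussions}\label{sec:discussion}

\paragraph{Arbitrary Weeks}
Theorem~\ref{thm:main} needs the signal to summarize what the past says about future demand. A
guarantee against a weaker benchmark survives without any such assumption. A \emph{positioning
plan} is a sequence of states $z_2^*,\dots,z_H^*$. A sequence of flows \emph{follows} the plan if
it starts from the week's initial state and passes through these states. The flows themselves may
change from week to week, and may be chosen with hindsight.

\begin{theorem}\label{thm:plans}
Let each $\cF_h$ consist of the $N$ constant maps to the vertices of $\Delta$. Fix any sequence of
demands, any window and any positioning plan. Let $W_t^*$ be the welfare in week $t$ of any flows
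that follow the plan. Then
\[
\langle W_t^*-\RS_t-\DS_t\rangle\le
3H^2\Bigl(\sqrt{(1+\log(NT))/T}+\sqrt{N/K}\Bigr).
\]
Each price update takes $O(N)$ arithmetic operations.
\end{theorem}

\begin{proof}
Put $z_1^*=z_1$, and let $y_h^*$ be the comparison flow in period $h$. Averaging
Lemma~\ref{lem:dual} over rounds gives
$W_{q_h}(y_h^*)\le\bar R_h+\bar u_h\cdot z_h^*-\bar\phi_h\cdot z_{h+1}^*$, where the last term is
zero for $h=H$. Summing and using \eqref{eq:surplus}, we get
$W_t^*\le\RS_t+\DS_t+\sum_{h<H}X_h(z^*_{h+1})$. Each constant map $z_{h+1}^*$ lies in the convex
hull of $\cF_h$, so Lemma~\ref{lem:noprofit} applies.
\end{proof}

If the demand path and the initial state repeat every week, the optimum itself follows a plan.
The loss per period then falls to $\varepsilon$ within
$O(H^2\varepsilon^{-2}\log(NH/\varepsilon))$ weeks. Taking the union of the two populations yields
one mechanism with the guarantees of all three theorems, with the parameters of
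Theorem~\ref{thm:main} up to constants.

\paragraph{Computation}
A kernel method avoids listing the speculators. Let $\mathcal H$ be the reproducing kernel Hilbert
space of $\R^N$-valued functions of $(\phi,s)$ in which each coordinate has kernel
$e^{-\|\phi-\phi'\|_2^2}\mathbf 1\{s=s'\}$. Replace the weight update by projected gradient ascent
for $F_h$ on the linear function $g_h$, over the ball of radius $r\ge1$ in $\mathcal H$. Then
$F_h$ is a kernel expansion over past rounds, and each update takes time polynomial in $N$ and the
number of rounds so far.

\begin{proposition}\label{prop:kernel}
With suitable step sizes, this variant satisfies the conclusion of Lemma~\ref{lem:noprofit} for
all $f$ in the ball, with $\rho=4rH\sqrt N\,(T^{-1/2}+K^{-1/2})$. For every $\varepsilon>0$ there
are $r$, $T$ and $K$ such that, for every law $P$, its expected average welfare loss in any window
governed by $P$ is at most $\varepsilon H$.
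\end{proposition}

The proof is in Appendix~\ref{app:kernel}. The required $T$ and $K$ are polynomial when the
relevant speculators are close to functions of polynomial norm. We have no polynomial bound on
that norm in general.

\paragraph{A Simpler Update}
One might try to do without speculators, and just raise the adjustment wherever surge was high.
\citet{ym} report that this works well in simulations of their stationary model, and leave its
convergence open. Appendix~\ref{app:simple} shows that it can fail.

\section{Conclusion}

The destination term in a trip price is a forward price for a driver. We have shown that
near-optimal welfare requires only that one well-informed speculator cannot profit much from these
prices. A platform can enforce this from the surge prices it observes, in polynomially many weeks
and with no prior knowledge of demand. The exponents in our general bound are large, and we have
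not tried to optimize them. We do not know whether polynomially many weeks and polynomial
computation can be achieved together for all laws. Persistent shocks that no public signal reveals
are a second open direction.

\begin{thebibliography}{99}\small
\bibitem[Banerjee et~al.(2022)]{bfl} S.~Banerjee, D.~Freund, and T.~Lykouris. Pricing and
optimization in shared vehicle systems: An approximation framework. \emph{Operations Research},
2022.
\bibitem[Cashore et~al.(2022)]{cft} J.~M. Cashore, P.~I. Frazier, and \'E.~Tardos. Dynamic pricing
provides robust equilibria in stochastic ridesharing networks. arXiv:2205.09679, 2022.
\bibitem[Chen et~al.(2024)]{clj} Q.~Chen, Y.~Lei, and S.~Jasin. Real-time spatial--intertemporal
pricing and relocation in a ride-hailing network. \emph{Operations Research}, 2024.
\bibitem[Elmachtoub and Shi(2026)]{es} A.~N. Elmachtoub and J.~Shi. Tight guarantees for static
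policies in vehicle sharing networks. arXiv:2610.13089, 2026.
\bibitem[Foster and Vohra(1997)]{fv} D.~P. Foster and R.~V. Vohra. Calibrated learning and
correlated equilibrium. \emph{Games and Economic Behavior}, 1997.
\bibitem[Garrabrant et~al.(2016)]{garrabrant} S.~Garrabrant, T.~Benson-Tilsen, A.~Critch,
N.~Soares, and J.~Taylor. Logical induction. arXiv:1609.03543, 2016.
\bibitem[Godfrey and Powell(2002)]{gp} G.~A. Godfrey and W.~B. Powell. An adaptive dynamic
programming algorithm for dynamic fleet management, I. \emph{Transportation Science}, 2002.
\bibitem[Goodwin(1965)]{goodwin} B.~C. Goodwin. Oscillatory behavior in enzymatic control
processes. \emph{Advances in Enzyme Regulation}, 1965.
\bibitem[Herbster and Warmuth(1998)]{hw} M.~Herbster and M.~K. Warmuth. Tracking the best expert.
\emph{Machine Learning}, 1998.
\bibitem[Kanoria and Qian(2024)]{kq} Y.~Kanoria and P.~Qian. Blind dynamic resource allocation in
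closed networks via mirror backpressure. \emph{Management Science}, 2024.
\bibitem[Lecl\`ere et~al.(2020)]{leclere} V.~Lecl\`ere, P.~Carpentier, J.-P. Chancelier,
A.~Lenoir, and F.~Pacaud. Exact converging bounds for stochastic dual dynamic programming via
Fenchel duality. \emph{SIAM Journal on Optimization}, 2020.
\bibitem[Ma et~al.(2022)]{mfp} H.~Ma, F.~Fang, and D.~C. Parkes. Spatio-temporal pricing for
ridesharing platforms. \emph{Operations Research}, 2022.
\bibitem[Noarov et~al.(2023)]{noarov} G.~Noarov, R.~Ramalingam, A.~Roth, and S.~Xie.
High-dimensional prediction for sequential decision making. Preprint, 2023.
\bibitem[Shapiro and Nemirovski(2005)]{sn} A.~Shapiro and A.~Nemirovski. On complexity of
stochastic programming problems. In \emph{Continuous Optimization}, Springer, 2005.
\bibitem[Sinclair et~al.(2023)]{sinclair} S.~R. Sinclair et~al. Hindsight learning for MDPs with
exogenous inputs. In \emph{ICML}, 2023.
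\bibitem[Steinwart(2001)]{steinwart} I.~Steinwart. On the influence of the kernel on the
consistency of support vector machines. \emph{Journal of Machine Learning Research}, 2001.
\bibitem[Vovk et~al.(2005)]{vts} V.~Vovk, A.~Takemura, and G.~Shafer. Defensive forecasting. In
\emph{AISTATS}, 2005.
\bibitem[Wan et~al.(2024)]{wan} J.~Wan, S.~R. Sinclair, D.~Shah, and M.~J. Wainwright. Exploiting
exogenous structure for sample-efficient reinforcement learning. Preprint, 2024.
\bibitem[Xu et~al.(2018)]{xu} Z.~Xu et~al. Large-scale order dispatch in on-demand ride-hailing
platforms: A learning and planning approach. In \emph{KDD}, 2018.
\bibitem[Yu and Ma(2023)]{ym} C.~Yu and H.~Ma. Iterative network pricing for ridesharing
platforms. arXiv:2311.08392, 2023.
\bibitem[Zhang et~al.(2025)]{zhang} B.~H. Zhang et~al. Expected variational inequalities. In
\emph{ICML}, 2025.
\bibitem[Zinkevich(2003)]{zinkevich} M.~Zinkevich. Online convex programming and generalized
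infinitesimal gradient ascent. In \emph{ICML}, 2003.
\end{thebibliography}

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:noprofit}}\label{app:noprofit}

Fix $h$ and drop it from the notation. Since $X$ is affine in $f$, we may assume $f\in\cF$. Write
\[
X(f)=\bigl(g(f)-g(F)\bigr)+X(F).
\]

\emph{Across weeks.} All profits lie in $[-2H,2H]$, so Hoeffding's lemma gives
\[
\log\sum_{f'}w(f')e^{\gamma g(f')}\le\gamma g(F)+2\gamma^2H^2 .
\]
At the start of the window, $w(f)\ge1/(T|\cF|)$. Each normalized exponential update raises
$\log w(f)$ by at least $\gamma(g(f)-g(F))-2\gamma^2H^2$. The $T-1$ mixing steps between these
updates lower it by at most $(T-1)\log\frac T{T-1}\le1$ in total. After the last exponential
update the weight is at most one. Hence
\[
\langle g(f)-g(F)\rangle\le\frac\Lambda{\gamma T}+2\gamma H^2=2H\sqrt{2\Lambda/T}.
\]

\emph{Within a period.} Let $\xi^k=F(\phi^k,s)-a^k$. This is a difference of two points of
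$\Delta$, so $\|\xi^k\|_2^2\le2$. For every $\psi\in B_h$, nonexpansiveness of the projection
gives
\[
\|\phi^{k+1}-\psi\|_2^2\le\|\phi^k-\psi\|_2^2-2\beta(\psi-\phi^k)\cdot\xi^k+2\beta^2 .
\]
Sum over $k$, and use that $B_h$ has diameter at most $2H\sqrt N$:
\[
\frac1K\sum_k(\psi-\phi^k)\cdot\xi^k\le\frac{2H^2N}{\beta K}+\beta=2H\sqrt{2N/K}.
\]
This holds for all $\psi\in B_h$ simultaneously, and so for $\psi=\bar u_{h+1}$. The left side is
then $X(F)$. Adding the two bounds and using $2\sqrt2<3$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:cover}}\label{app:cover}

\emph{Rounding.} Let $L=\lceil4/\eta\rceil$. For a profile $q$ and $r\in(0,1]$, let $\hat q_e(r)$
be $\min\{1,q_e(\lceil Lr\rceil/L)\}$, rounded down to a multiple of $1/(Ln^2)$. For $y_e\le1$,
rounding the price lowers $U_e(y_e)$ by at most $y_e/L$. Rounding the quantity lowers it by at
most $1/(Ln^2)$ more. There are $n^2$ trips, so on all feasible flows
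\begin{equation}\label{eq:round}
|W_q-W_{\hat q}|\le2/L\le\eta/2 .
\end{equation}
There are at most $(Ln^2+1)^{Ln^2}$ rounded profiles. They are step functions, for which $W$ and
the Bellman operator remain well defined.

\emph{The family.} Let
\[
M=\bigl\lceil32H^2\eta^{-2}\bigl(1+N\log(24H/\eta)\bigr)\bigr\rceil .
\]
A \emph{synthetic law} takes each $P_h(\cdot\mid s)$ to be uniform on a list of $M$ pairs, each
consisting of a rounded profile and a signal. Let $\cM$ be the set of sequences of value functions
of synthetic laws. Then
\[
\log|\cM|\le HSM\bigl(Ln^2\log(Ln^2+1)+\log S\bigr)=\widetilde O\bigl(Sn^2NH^3/\eta^3\bigr).
\]

\emph{Regularity.} Suppose $|V|\le\ell$ and $V$ is $\ell$-Lipschitz in $z$ for the $\ell_1$ norm.
Define
\[
Q(z;q,s)=\max_{y\in Y(z)}\{W_q(y)+V(y^+,s)\}.
\]
Clearly $|Q|\le\ell+1$. Given $y\in Y(z)$ and $z'\in\Delta$, remove flow at positions where
$z'_v<z_v$ and add flow where $z'_v>z_v$. This gives $y'\in Y(z')$ with
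$\|(y')^+-y^+\|_1\le\|y'-y\|_1=\|z'-z\|_1$. So $Q$ is $(\ell+1)$-Lipschitz in $z$. By induction,
each $\hat V_h$ in $\cM$ is bounded by $H-h+1$ and has that Lipschitz constant.

\emph{Consistency.} Given a law $P$, we choose the lists backward in time. Suppose the lists for
periods after $h$ have been chosen. They determine $\hat V_{h+1}$. Define $Q$ from
$V=\hat V_{h+1}$, so that $Q$ is bounded by $H$ and is $H$-Lipschitz.

Fix a signal $s$, and draw $M$ independent pairs $(q^j,s^j)$ from $P_h(\cdot\mid s)$. The simplex
has an $\ell_1$ net of radius $\eta/(8H)$ with at most $(24H/\eta)^N$ points. At each point $z$ of
the net, Hoeffding's inequality gives
\[
\Pr\Bigl[\Bigl|\frac1M\sum_jQ(z;q^j,s^j)-(\cT_h^P\hat V_{h+1})(z,s)\Bigr|>\frac\eta4\Bigr]
\le2e^{-M\eta^2/(32H^2)} .
\]
Summed over the net, these probabilities total at most $2/e<1$. So some draw has error at most
$\eta/4$ on the net, and by the Lipschitz bound at most $\eta/2$ on all of $\Delta$. Use the pairs
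$(\hat q^j,s^j)$ from this draw as the list for $(h,s)$. By \eqref{eq:round},
$|\hat V_h(z,s)-(\cT_h^P\hat V_{h+1})(z,s)|\le\eta$ for all $z$. \qed

\subsection{Proof of Proposition~\ref{prop:kernel}}\label{app:kernel}

Consider projected gradient ascent on linear functions whose gradients have norm at most $G$, over
a closed convex set of diameter at most $A$. With step $A/(G\sqrt J)$, its average regret over any
$J$ consecutive steps is at most $AG/\sqrt J$. This is the computation in the second half of
Appendix~\ref{app:noprofit}.

Across weeks we may take $A=2r$ and $G=2H\sqrt N$. Within a period we may take $A=2H\sqrt N$ and
$G=2r$, because $\|F_h(\phi,s)\|_2\le r$. This gives the stated $\rho$.

For the second claim, let $(V_h)$ be the value functions of $P$. Set
$\hat V_h=V_h-\frac\eta2\|z\|_2^2$ for $h\le H$. These functions are $(\eta/2)$-consistent with
$P$. They are also $\eta$-strongly concave, so the induced speculators $f_h$ are
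$(1/\eta)$-Lipschitz in $\phi$.

The set of all such Lipschitz maps $B_h\times\cS\to\Delta$ is compact in the uniform norm. The
space $\mathcal H$ is dense in the continuous functions on this compact domain \citep{steinwart}.
Hence there is one radius $r$, independent of $P$, such that every $f_h$ is uniformly within
$\ell_1$ distance $\eta/(2H)$ of a function in the ball. It follows that
$\langle X_h(f_h)\rangle\le\rho+\eta$. By Lemma~\ref{lem:welfare}, the expected average loss is at
most $(\rho+2\eta)H$. Take $\eta=\varepsilon/4$, and take $T$ and $K$ large enough that
$\rho\le\varepsilon/2$. \qed

\section{Additional Example}\label{app:simple}

This appendix uses the stationary model of \citet{ym}. Each trip has a rider demand function
$q_{i,j}$ and a relocation function $\tilde q_{i,j}$ with $d_{i,j}\tilde q_{i,j}(0)>m$, where $m$
is the fleet size. Given adjustments $\phi$ with $\phi_n=0$, the multipliers $\pi=\Pi(\phi)$ are
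those for which the flows
\[
y_{i,j}=(q_{i,j}+\tilde q_{i,j})(c_{i,j}+d_{i,j}\pi_i+\phi_i-\phi_j)
\]
are balanced at every location and satisfy $\sum d_{i,j}y_{i,j}=m$. They show that $\Pi$ is well
defined, that the Jacobian of these equations in $\pi$ is invertible, and that exactly one $\phi$
makes all multipliers equal (their Lemmas 2, 3 and 5, and the proofs). Their simple rule is
\[
\phi_i\leftarrow\phi_i+\alpha\bigl(\Pi_i(\phi)-\Pi_n(\phi)\bigr),\qquad i<n .
\]

\begin{proposition}\label{prop:simple}
There is an economy with four locations, equal trip durations and exponential demand in which the
unique fixed point of the simple rule is unstable for every $\alpha>0$. For each $\alpha<1/6$, the
rule converges only from a set of starting points of measure zero.
\end{proposition}

\begin{proof}
Let $c_{i,j}=d_{i,j}=1$ and $m=16$. For a small $\sigma>0$, put
\[
q_{i,j}(r)=(1-\sigma)e^{-a_{i,j}(r-2)},\qquad
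\tilde q_{i,j}(r)=\sigma e^{-b(r-2)},\qquad b=\tfrac12\log(17/\sigma).
\]
Then $\tilde q_{i,j}(0)=17>m$. At $\phi=0$ and $\pi=\mathbf 1$, all prices are $2$ and all flows
are $1$, so this is the fixed point. Choose $a_{4,3}=a_{3,2}=a_{2,1}=1$, $a_{1,4}=1/52$,
$a_{4,4}=1/\sigma$, and $a_{i,j}=\sigma$ otherwise.

Linearize the clearing equations at the fixed point, writing dots for first-order changes. Divide
the supply equation by the slope of $y_{4,4}$, and let $\sigma\to0$. Since $\sigma b\to0$, the
limiting equations are
\[
\dot\pi_4=0,\qquad\dot p_{4,3}=\dot p_{3,2}=\dot p_{2,1}=\dot p_{1,4}/52,
\]
where $\dot p_{i,j}=\dot\pi_i+\dot\phi_i-\dot\phi_j$. They have the unique solution
\[
\dot\pi_1=-\dot\phi_1-52\dot\phi_3,\qquad
\dot\pi_2=\dot\phi_1-\dot\phi_2-\dot\phi_3,\qquad
\dot\pi_3=\dot\phi_2-2\dot\phi_3 .
\]
This is a three-stage negative feedback loop of the kind introduced by \citet{goodwin}. Its
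characteristic polynomial is
\[
\lambda^3+4\lambda^2+6\lambda+55=(\lambda+5)(\lambda^2-\lambda+11).
\]
By continuity, for small $\sigma$ the Jacobian of $(\Pi_i-\Pi_4)_{i\le3}$ has one eigenvalue in
$(-6,-4)$ and two with positive real part. Fix such a $\sigma$. The update map $G$ then has two
eigenvalues of modulus greater than one, for every $\alpha>0$.

If $\alpha<1/6$, the third eigenvalue of $DG(0)$ lies in $(0,1)$. A convergent orbit must converge
to the unique fixed point. By the stable manifold theorem, it eventually lies on a fixed curve
through that point. The map $G$ is real analytic by the implicit function theorem, and
$\det DG(0)\ne0$. So $G$ is a local diffeomorphism outside a null set, and preimages of null sets
are null. The starting points of convergent orbits therefore lie in a countable union of null
sets.
\end{proof}

Starting from $\phi=\psi$ is equivalent to starting from $\phi=0$ with costs
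$c_{i,j}+\psi_i-\psi_j$, which are positive for small $\psi$. So the failure also occurs from the
initial condition that \citet{ym} prescribe.

\end{document}
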